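\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{claim}{Claim}

\title{Monochromatic sums of two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip=16pt

\begin{abstract}
Erd\H{o}s, S\'ark\"ozy and S\'os settled a conjecture of Roth by showing that in every finite colouring of $\mathbb{N}$ almost all even numbers are sums of two distinct numbers of the same colour. We study this problem for $k$-colourings of the primes, where the known density theorems account for a proportion of order $1/(k\log\log k)$ of the even numbers. We solve it for two colours: asymptotically at least half of the even numbers are sums of two distinct primes of the same colour, and this is best possible. For $k$ colours we prove that the proportion is at least $1/k$, and also at least $c/(\log 2k)^9$. A $k$-colouring for which it is $O(1/\log\log k)$ is also given.
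\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ess} showed that for any $k$-colouring of $\mathbb{N}$ all but $O(N^{1-2^{-k-1}})$ of the even numbers up to $N$ are sums of two distinct numbers of the same colour. This confirmed a conjecture of Roth in a strong form. Almost all even numbers are also sums of two primes, so Roth's question can be asked for colourings of the primes. What is known here comes from density theorems. Improving on results of Ramar\'e and Ruzsa \cite{rr} and of Chipeniuk and Hamel \cite{ch}, Matom\"aki \cite{m} proved that if a set $A$ of primes has relative lower density $\alpha$, then $A+A$ has lower density at least $(e^{-\gamma}-o(1))\alpha/\log\log(1/\alpha)$ as $\alpha\to 0$, and that this is sharp. Hence the size of a single colour class can guarantee only a proportion of order $1/(k\log\log k)$.

In this note we obtain better bounds by using all of the colour classes together. Given a colouring of the primes, let us call a positive integer a \emph{monochromatic sum} if it is the sum of two distinct primes of the same colour, and \emph{exceptional} otherwise. We prove two results.

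\begin{theorem}\label{thm1}
For every $k$-colouring of the primes, at least $(1/k-o(1))N$ of the numbers $2,4,\dots,2N$ are monochromatic sums. In particular, for every 2-colouring at least $(1/2-o(1))N$ of them are monochromatic sums.
\end{theorem}

\begin{theorem}\label{thm2}
There is an absolute constant $C$ with the following property. Let $k\geq 1$, let $0<\varepsilon\leq 1/2$, and let $w\geq \exp(C\log^9(k/\varepsilon))$ be an integer. Then for every $k$-colouring of the primes and every large enough $N$ there are at most
$$\varepsilon N\prod_{p\leq w}\Big(1-\frac1p\Big)$$
positive integers $n\leq N$ such that $n$ has no prime factor $p\leq w$ and $2n$ is exceptional.
\end{theorem}

Let $\delta(k)$ be the infimum, over all $k$-colourings of the primes, of the relative lower density of the monochromatic sums in the set of even numbers. If the odd primes are coloured by their residue modulo 4, then no multiple of 4 is a monochromatic sum. Thus Theorem~\ref{thm1} is sharp for two colours:
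$$\delta(2)=1/2.$$
More generally, put $q_2=4$ and $q_p=p$ for odd primes $p$. Let $p$ run over the first $\lfloor\log_2k\rfloor$ primes, and let the colour of a prime record, for each such $p$, whether its residue modulo $q_p$ is less than $q_p/2$. Apart from a set of density zero, no monochromatic sum is divisible by any of these $q_p$. By Mertens' theorem, this colouring and the case $\varepsilon=1/2$ of Theorem~\ref{thm2} give
$$\frac{1}{(\log k)^{9}}\ll \delta(k)\ll\frac{1}{\log\log k}\qquad (k\geq 3).$$
So $\delta(k)$ decays more slowly than any negative power of $k$, although we do not determine its order of magnitude. Note that $\varepsilon$ cannot be replaced by $o(1)$ in Theorem~\ref{thm2}, since for any prime $p>w$ two colours suffice to make almost all multiples of $p$ exceptional.

Both theorems are proved in Section 2. We use Green's transference method \cite{g}, with the smoothed primes controlled by a second moment, as in the work of Helfgott and de Roton \cite{hr}. The idea of looking for three-term progressions among the exceptional midpoints of one colour is folklore for colourings of the integers, see \cite{k}. The exponent 9 comes from the bound of Bloom and Sisask \cite{bs} in Roth's theorem, which refines that of Kelley and Meka \cite{km}.

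We write $[n]=\{1,\dots,n\}$, and $\mathbf{1}(P)$ is 1 if the statement $P$ holds and 0 otherwise. The distance of $\theta$ from the nearest integer is $\|\theta\|$, and $\widehat f(\theta)=\sum_m f(m)e^{2\pi i m\theta}$. In Section 2 all implied constants are absolute, and $o(1)$ refers to $N\to\infty$ (or $M\to\infty$) with the other parameters fixed.

We close with some related results. Alsetri and Shao \cite{as} proved that $A+A$ contains almost all even numbers if the relative lower densities of the set of primes $A$ in the reduced residue classes have infimum greater than $1/2$. They also showed that no bound below 1 on the overall relative density is enough for this. Li and Pan \cite{lp} found monochromatic solutions to $p_1+p_2=p_3+1$ in every finite colouring of the primes. Ramana and Ramar\'e \cite{ra}, answering a question of S\'ark\"ozy, proved that every large integer is a sum of $O(k\log\log 4k)$ primes of the same colour.

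\section{Proofs}

Let $k,\varepsilon,w$ be as in Theorem~\ref{thm2}, and fix a $k$-colouring of the primes. Let
$$W=\prod_{p\leq w}q_p=2\prod_{p\leq w}p,$$
and let $U$ be the set of those elements of $[N]$ that are coprime to $W$. Both theorems follow from the next statement, which replaces the colouring of the primes by a colouring of $U$.

\begin{claim}
If $C$ is large enough, and $N$ is large enough in terms of $k,\varepsilon,w$, then there is a colouring $c:U\to[k]$ such that for all integers $b$ and $d$ at most $\varepsilon N/W$ numbers $x\equiv b\pmod W$ satisfy
\begin{equation}\label{bad}
x\in U,\quad x+d\in U,\quad c(x)=c(x+d),\quad 2x+d\text{ is exceptional}.
\end{equation}
\end{claim}

Taking $d=0$ and summing over the $\varphi(W)$ reduced residues $b$, we get Theorem~\ref{thm2}.

\medskip

Let us deduce Theorem~\ref{thm1}. Put $L=2W$. To each ordered pair of integers $x,y$ coprime to $W$ we assign the weight
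$$K(x,y)=\max(0,L-|x-y|)\,\kappa(x,y),$$
where
$$\kappa(x,y)=\prod_{p\leq w}\Big((p-1)\mathbf{1}(x\equiv y \bmod{q_p})+\mathbf{1}(x\equiv -y\bmod{q_p})\Big).$$
We show that the monochromatic pairs carry at least a $1/k$ share of the weight, and that every even number receives the same weight as a sum.

The factor $\max(0,L-|x-y|)$ counts the intervals of $L$ consecutive integers containing both $x$ and $y$. The congruences $x\equiv y$ and $x\equiv -y\pmod{q_p}$ cannot hold together, so the factor of $\kappa$ at $p$ equals
$$(p-2)\mathbf{1}(x\equiv y\bmod{q_p})+\mathbf{1}(x\equiv\pm y\bmod{q_p}).$$
Both conditions here define equivalence relations. Hence, after expanding the product, $K(x,y)$ becomes a linear combination with nonnegative coefficients of functions of the form $\mathbf{1}(x,y\in X)$, where the sets $X$ are finite. By the Cauchy--Schwarz inequality at least $|X\cap U|^2/k$ ordered pairs from $X\cap U$ are monochromatic under $c$. Therefore,
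\begin{equation}\label{share}
\sum_{\substack{x,y\in U\\ c(x)=c(y)}}K(x,y)\geq\frac1k\sum_{x,y\in U}K(x,y).
\end{equation}

Next, for every even $n$ we have
\begin{equation}\label{local}
\sum_{b}\kappa(b,n-b)=\varphi(W),
\end{equation}
where $b$ runs over those residues modulo $W$ for which $b$ and $n-b$ are both reduced. By the Chinese remainder theorem it is enough to check this modulo each $q_p$. If $p$ is odd and $p\nmid n$, then only $b\equiv n/2$ contributes, and it contributes $p-1$. If $p$ is odd and $p\mid n$, then each of the $p-1$ reduced residues contributes 1. Modulo 4 both odd residues contribute 1, whether $n\equiv 0$ or $n\equiv 2\pmod 4$.

If $s\mid L$, then the sum of $\max(0,L-|t|)$ over all $t\equiv a\pmod s$ is $L^2/s$, since it counts the pairs $(u,u')\in[L]^2$ with $u-u'\equiv a\pmod s$. Applying this with $s=2W$ and $t=2x-n$ in each class of $x$ modulo $W$, we obtain from \eqref{local} that for every even $n$
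\begin{equation}\label{fibre}
\sum_{x+y=n}K(x,y)=R:=\frac{\varphi(W)L^2}{2W},
\end{equation}
where $x,y$ run over all integers coprime to $W$. If $L<n\leq 2N-L$, then all pairs of positive weight in \eqref{fibre} lie in $U^2$. So the right-hand side of \eqref{share} is at least $(N-L)R/k$.

For a fixed reduced $b$ the sum of $\kappa(b,b')$ over the reduced residues $b'$ is $\prod_{p\leq w}p=W/2$, whence $\sum_yK(b,y)=(L^2/W)(W/2)=L^2/2$. The weight $K(x,x+d)$ depends only on $d$ and on $x$ modulo $W$. Thus, by the Claim, the pairs with an exceptional sum contribute at most
$$\varphi(W)\cdot\frac{L^2}{2}\cdot\frac{\varepsilon N}{W}=\varepsilon NR$$
to the left-hand side of \eqref{share}. For each of the remaining pairs $x+y$ is an even monochromatic sum not exceeding $2N$, and by \eqref{fibre} each such number accounts for a weight of at most $R$. Hence there are at least $(N-L)/k-\varepsilon N$ such numbers. As $\varepsilon$ is arbitrary, Theorem~\ref{thm1} follows.

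\medskip

It remains to prove the Claim. We need three known facts.

First, Bloom and Sisask \cite{bs} proved that a subset of $[\ell]$ without nontrivial three-term arithmetic progressions has size at most $\ell\exp(-c_0(\log \ell)^{1/9})$ for large $\ell$, where $c_0>0$ is absolute. Put $\alpha=\varepsilon/(2k)$. Then we can choose $\ell$ with $\log\ell\ll\log^9(1/\alpha)$ so that every subset of $[\ell]$ of size at least $\alpha\ell/4$ contains such a progression. The averaging argument of Varnavides \cite{v} shows that if $M$ is large, $T\subseteq[M]$ and $|T|\geq\alpha M$, then
\begin{equation}\label{roth}
|\{(m_1,m_2,m_3)\in T^3:m_1+m_3=2m_2\}|\geq\tau M^2,\quad\text{where }\tau=\frac{\alpha}{4\ell^3}.
\end{equation}
Indeed, the progressions $\{a+s,\dots,a+\ell s\}$ with $-M<a\leq M$ and $1\leq s\leq M/\ell$ contain on average at least $\alpha\ell/2$ elements of $T$. So a proportion at least $\alpha/4$ of them contain at least $\alpha\ell/4$ elements of $T$, and a given nontrivial three-term progression lies in at most $\ell^2$ of them.

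Second, for coprime integers $0<b<V$ let
$$\nu_{V,b}(m)=\frac{\varphi(V)}{V}\log(Vm+b)$$
if $m\in[M]$ and $Vm+b$ is prime, and let $\nu_{V,b}(m)=0$ otherwise. If $M$ is large in terms of $V$, then $\sum_m\nu_{V,b}(m)\leq 2M$, and Green's restriction theorem \cite[Theorem 2.1]{g} gives
\begin{equation}\label{restr}
\int_0^1|\widehat f(\theta)|^3\,d\theta\ll M^2\qquad\text{whenever }0\leq f\leq\nu_{V,b}.
\end{equation}
The implied constant does not depend on $V$.

Third, if $V$ is fixed and divisible by all primes up to an integer $v\geq2$, then
\begin{equation}\label{decay}
\sup_\theta\big|\widehat{\nu_{V,b}}(\theta)-\widehat{1_{[M]}}(\theta)\big|\leq(1/v+o(1))M.
\end{equation}
This is the standard consequence of the Siegel--Walfisz theorem and Vinogradov's minor arc estimate, see \cite[Section 4 and the proof of Lemma 6.2]{g}. On a major arc with denominator $q>1$ coprime to $V$ the difference is at most $(1/\varphi(q)+o(1))M$, where $\varphi(q)\geq v$, and everywhere else it is $o(M)$.

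From now on, let $M=\lfloor N/W\rfloor$. Let $\eta$ be the reciprocal of $\lceil C_1k^4/\tau^2\rceil$, where $C_1$ is a large absolute constant. Note that $\eta\leq\varepsilon/C_1$ and $\log(1/\eta)\ll\log^9(k/\varepsilon)$.

Fix a reduced residue $0<b<W$, and write $\nu=\nu_{W,b}$. For $i\in[k]$ let $f_{b,i}(m)=\nu(m)$ if $Wm+b$ is a prime of colour $i$, and let $f_{b,i}(m)=0$ otherwise. We begin by smoothing these functions.

Let $\Delta\subseteq\mathbb{R}/\mathbb{Z}$ be the set of those $\theta$ for which $|\widehat{f_{b,i}}(\theta)|\geq\eta M$ for some $i$, and let $\Gamma$ be a maximal $1/M$-separated subset of $\Delta$. The derivative of $\widehat{f_{b,i}}$ is bounded by $4\pi M^2$. Hence each point of $\Gamma$ is the centre of an arc of radius $\eta/(8\pi M)$ on which some $|\widehat{f_{b,i}}|$ is at least $\eta M/2$. These arcs are disjoint, so \eqref{restr} yields $|\Gamma|\ll k\eta^{-4}$. Let
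$$B=\{h\in\mathbb{Z}:\ |h|\leq\eta M,\ \|h\theta\|\leq\eta\text{ for all }\theta\in\Gamma\}.$$
By the pigeon-hole principle
$$|B|\geq\eta^{|\Gamma|+1}M\geq\beta M,\quad\text{where }\beta=\exp(-C_2k\eta^{-5})$$
and $C_2$ is absolute. We choose $C$ so large that the assumption on $w$ implies
\begin{equation}\label{w}
w\geq\eta^{-1}\log(8/\beta).
\end{equation}

Let $\mu=1_B/|B|$ and $g_{b,i}=f_{b,i}*\mu$. Every $\theta\in\Delta$ is within $1/M$ of a point of $\Gamma$, so $\|h\theta\|\leq2\eta$ for all $h\in B$, and therefore $|1-\widehat\mu(\theta)|\leq4\pi\eta$. Outside $\Delta$ we have $|\widehat{f_{b,i}}|<\eta M$. Consequently, for every $\theta$,
\begin{equation}\label{close}
|\widehat{g_{b,i}}(\theta)|\leq|\widehat{f_{b,i}}(\theta)|\quad\text{and}\quad|\widehat{f_{b,i}}(\theta)-\widehat{g_{b,i}}(\theta)|\ll\eta M.
\end{equation}

Now we show that $\sum_ig_{b,i}=\nu*\mu$ is close to 1 on most of $[M]$, namely
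\begin{equation}\label{var}
\sum_{m\in[M]}\big((\nu*\mu)(m)-1\big)^2\ll\eta M.
\end{equation}
Here $w$ is too small for a direct use of \eqref{decay}, so we also take larger primes into account. Choose an integer $v>w$ with $v^2\geq1/(\beta\eta)$, let $Q=\prod_{w<p\leq v}p$, and put
$$\rho(m)=\frac{Q}{\varphi(Q)}\,\mathbf{1}\big(m\in[M]\text{ and }\gcd(Wm+b,Q)=1\big).$$
Split $[M]$ into residue classes modulo $Q$, and apply \eqref{decay} with $V=WQ$ to each of the $\varphi(Q)$ classes that support $\rho$. In the other classes $Wm+b$ can be prime only if it divides $Q$. We obtain $|\widehat\nu-\widehat\rho|\leq(1/v+o(1))M$ everywhere. By Parseval's identity,
\begin{equation}\label{model}
\sum_m\big((\nu-\rho)*\mu\big)(m)^2\leq\frac{(1/v+o(1))^2M^2}{|B|}\leq(\eta+o(1))M.
\end{equation}

For an integer $t$ let $S(t)=\prod_{p\mid\gcd(t,Q)}p/(p-1)$. A prime $p\mid Q$ excludes one residue of $m$ from the support of $\rho(m)\rho(m+t)$ if $p\mid t$, and two residues otherwise. As $p(p-2)/(p-1)^2\leq1$, it follows that
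\begin{equation}\label{pair}
\sum_m\rho(m)\rho(m+t)\leq(M+Q)S(t).
\end{equation}
For $p>w$ we have $(p/(p-1))^w\leq e^{w/(p-1)}\leq1+2w/(p-1)$. So the mean of $S(t)^w$ over a complete residue system modulo $Q$ is at most
$$\prod_{p>w}\Big(1+\frac{2w}{p(p-1)}\Big)\leq\exp\Big(2w\sum_{j>w}\frac1{j(j-1)}\Big)=e^2.$$
The set $B$ lies in an interval of $M$ integers, so $\sum_{h\in B}S(h-h')^w\leq e^2(M+Q)\leq8M$ for every $h'$. By H\"older's inequality and \eqref{w},
$$\frac1{|B|}\sum_{h\in B}S(h-h')\leq(8/\beta)^{1/w}\leq e^\eta.$$
Averaging \eqref{pair} over $t=h-h'$ with $h,h'\in B$, we get
$$\sum_m(\rho*\mu)(m)^2\leq(e^\eta+o(1))M.$$
On the other hand, $|h|\leq\eta M$ for all $h\in B$, so $\sum_{m\in[M]}(\rho*\mu)(m)\geq(1-\eta-o(1))M$. Therefore,
$$\sum_{m\in[M]}\big((\rho*\mu)(m)-1\big)^2\leq\big(e^\eta-2(1-\eta)+1+o(1)\big)M\ll\eta M.$$
Together with \eqref{model} this proves \eqref{var}.

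We carry out this construction for every reduced $b$. Each $x\in U$ can be written as $x=Wm+b$ with $0<b<W$ and $0\leq m\leq M$. Let us call $x$ \emph{regular} if $m\geq1$ and $\sum_ig_{b,i}(m)\geq1/2$. For a regular $x$ we choose $c(x)=i$ in such a way that
\begin{equation}\label{colour}
g_{b,i}(m)\geq\frac1{2k},
\end{equation}
and we colour the other elements of $U$ arbitrarily. By \eqref{var} each residue class modulo $W$ contains only $O(\eta M)$ elements of $U$ that are not regular. This is at most $\varepsilon M/4$ if $C_1$ is large enough.

Assume that the Claim fails for this $c$ and some $b,d$. We may take $0<b<W$, and $b$ must be reduced. Then more than $\varepsilon M/2$ numbers $x\equiv b\pmod W$ satisfy \eqref{bad} with both $x$ and $x+d$ regular. At least $\alpha M$ of them have the same colour $c(x)=i$. Let these be the numbers $Wm+b$ with $m\in T$, where $T\subseteq[M]$. Write $b+d=Wt+b'$ with $0<b'<W$, so that
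$$(Wm+b)+d=W(m+t)+b'.$$
Let $Z=\{2m+t:m\in T\}$, and for finitely supported functions $F,F'$ put
$$\Lambda(F,F')=\sum_{u+u'\in Z}F(u)F'(u')=\int_0^1\widehat F(\theta)\widehat{F'}(\theta)\overline{\widehat{1_Z}(\theta)}\,d\theta.$$
We abbreviate $f=f_{b,i}$, $f'=f_{b',i}$, $g=g_{b,i}$ and $g'=g_{b',i}$.

If $m_1,m_2,m_3\in T$ and $m_1+m_3=2m_2$, then $m_1+(m_3+t)\in Z$. By \eqref{colour} both $g(m_1)$ and $g'(m_3+t)$ are at least $1/(2k)$. Hence \eqref{roth} gives
\begin{equation}\label{lower}
\Lambda(g,g')\geq\frac{\tau M^2}{4k^2}.
\end{equation}

In a nonzero term of $\Lambda(f,f')$ the numbers $Wu+b$ and $Wu'+b'$ are primes of colour $i$. For some $m\in T$ their sum is
$$W(2m+t)+b+b'=2(Wm+b)+d,$$
which is exceptional, so the two primes are equal. There are at most $M$ such terms, whence
\begin{equation}\label{upper}
\Lambda(f,f')\leq M\log^2(2N)=o(M^2).
\end{equation}

Finally, we compare the two sums. By \eqref{restr} and \eqref{close} the $L^3$-norms of $\widehat{f'}$ and $\widehat g$ are $O(M^{2/3})$, and the $L^6$-norms of $\widehat f-\widehat g$ and $\widehat{f'}-\widehat{g'}$ are $O((\eta^3M^3\cdot M^2)^{1/6})=O(\eta^{1/2}M^{5/6})$. Also, $\|\widehat{1_Z}\|_2\leq M^{1/2}$. H\"older's inequality now yields
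$$|\Lambda(f,f')-\Lambda(g,g')|\leq\big(\|\widehat f-\widehat g\|_6\|\widehat{f'}\|_3+\|\widehat g\|_3\|\widehat{f'}-\widehat{g'}\|_6\big)\|\widehat{1_Z}\|_2\ll\eta^{1/2}M^2.$$
Since $\eta^{1/2}\leq C_1^{-1/2}\tau/k^2$, this contradicts \eqref{lower} and \eqref{upper} when $C_1$ and $N$ are large enough. The Claim is proved, and with it both theorems.

\end{document}
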